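\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\fhi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dem}{\noindent{\bf Proof.\ }}
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{On Davenport's identity,\\ and Wilton's criterion for series with arithmetic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\sc Abstract}\end{center}
\begin{quote}{\footnotesize
In 1937, Davenport asked when the series $\sum g(n)B_1(nx)/n$ equals its formal
Fourier series. We prove that, for every multiplicative $g$ satisfying a sharp
growth condition, the two sums agree at every irrational point where both exist.
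For every $g$ satisfying estimates of Siegel--Walfisz and Vinogradov type, we
determine exactly where each series converges and where the identity holds, and
we show that the sum is a series of Wilton type plus a regulated function.
}\end{quote}

\begin{center}{\sc Keywords}\end{center}
\begin{quote}{\footnotesize
Davenport's identity, Fractional part, Continued fractions, Multiplicative
functions, Wilton function\\ MSC classification: 11L03 (11A55, 11L07, 40A05)
}\end{quote}

\section{Introduction}

The \emph{sawtooth function} $B_1$ vanishes at the integers and equals
$\{x\}-1/2$ elsewhere. For every real $x$,
\begin{equation}\label{four}
B_1(x)=-\sum_{j\ge1}\frac{\sin 2\pi jx}{\pi j}.
\end{equation}
For an irrational $x\in\,]0,1[$, we write $\alpha_k(x)$ for the $k$th iterate of
the Gauss map $x\mapsto\{1/x\}$, and $p_k/q_k$ for the $k$th convergent of $x$.

Let $g$ be a complex arithmetic function, and let $f(m)=\sum_{n\mid m}g(n)$. This
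article concerns the two series
\[
\fhi_g(x)=\sum_{n\ge1}\frac{g(n)}nB_1(nx),\qquad
\psi_g(x)=-\frac1\pi\sum_{m\ge1}\frac{f(m)}m\sin2\pi mx .
\]
Inserting \eqref{four} in the first and collecting terms gives, formally,
\begin{equation}\label{dav}
\fhi_g(x)=\psi_g(x).
\end{equation}
Davenport's problem \cite{Da} is to decide when \eqref{dav} is true. One has to find
where each series converges, and to determine the \emph{exceptional set}
\[
\E(g)=\{x\in\mathbb R:\ \fhi_g(x)\text{ and }\psi_g(x)\text{ converge, to different sums}\}.
\]

The model case $g=1$ goes back to Chowla \cite{Ch}. By the work of Wilton
\cite{Wi}, la Bret\`eche and Tenenbaum \cite{BT}, and Oskolkov \cite{Os}, the set
$\E(1)$ is empty, and each series converges at an irrational $x$ exactly when
$\sum_k(-1)^k(\log q_{k+1})/q_k$ converges. Such an $x$ is called a \emph{Wilton
point}. Balazard and Martin \cite{BM} then showed that $\fhi_1$ differs from an
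explicit continued fraction series by a bounded function, continuous at the
irrationals. Their proof iterates a reciprocity law, which has no known
counterpart for a general $g$.

\smallskip

Our first result settles the question of equality, at all irrational points, for
multiplicative functions.

\begin{theo}\label{T1}
Let $g$ be multiplicative, and suppose that, for every $\eps>0$,
\begin{equation}\label{M}
\sum_{n\le v}|g(n)|^2\ll v^{1+\eps},\qquad
\sum_{p\le v}|g(p)|^2=o(v\log v)\qquad(v\to\infty).
\end{equation}
Then $\E(g)$ contains no irrational number. If the irrational $x$ is not a Liouville
number, the convergence of either series at $x$ implies that of the other.
\end{theo}

Nothing is assumed about the distribution of the values $g(p)$, and the first
assertion has no Diophantine hypothesis. The conditions \eqref{M} hold for $g$ if
and only if they hold for $f$. They are satisfied by all multiplicative functions
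bounded by a power of the divisor function. By Rankin--Selberg theory
(cf.~\cite{JLW}), they are also satisfied by the coefficients of the $L$-function of
any unitary cuspidal automorphic representation of $GL(d)$ over $\mathbb Q$.

The theorem is sharp in two respects (\S\S\ref{sharp}--\ref{first}). It is false with
$O$ in place of $o$ in \eqref{M}. It is also false at rational points, even for a
Dirichlet character.

\smallskip

Our second result solves the whole problem for a class of functions which need not
be multiplicative. Write $e(t)=e^{2\pi it}$. Call $q\ge1$ a \emph{denominator of
$x$} if $|x-a/q|\le q^{-2}$ for some $a$ prime to $q$. We say that $g$ is
\emph{regular} if the following hold for $v\ge2$.

\smallskip
{\bf i)} For some $\kappa\ge1$, $\ \sum_{n\le v}|g(n)|^2\ll v(\log v)^{2\kappa}$.

\smallskip
{\bf ii)} There are numbers $m(b,q)$ such that, for every $A>0$,
\[
\sum_{n\le v,\ n\equiv b\bmod q}g(n)=m(b,q)\,v+O_A\big(v(\log v)^{-A}\big)
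\qquad\big(q\le(\log v)^A\big).
\]

{\bf iii)} For every $A>0$ there is $A'>0$ such that
$\sum_{n\le v}g(n)e(nx)\ll_Av(\log v)^{-A}$ whenever $x$ has a denominator between
$(\log v)^{A'}$ and $v(\log v)^{-A'}$.

\smallskip

Periodic functions, the functions of M\"obius, Liouville and von Mangoldt, and the
ideal counting function of every number field are regular. For $r=a/q$ in lowest
terms, put
\[
m_q=m(0,q),\qquad s(r)=\sum_{b\bmod q}m(b,q)B_1(br).
\]
We define the \emph{Wilton series of $g$} by
\[
\W_g(x)=\sum_{k\ge0}c_k\log\frac1{\alpha_k(x)},\qquad
c_k=s\Big(\frac{p_k}{q_k}\Big)-\frac{(-1)^k}2\,m_{q_k}.
\]

\begin{theo}\label{T2}
Let $g$ be regular. There is a bounded function $G$ of period $1$, continuous at
every irrational and with one-sided limits at every rational, such that the
following hold for every irrational $x\in\,]0,1[$ and every reduced fraction $r=a/q$.

{\rm(a)} The series $\fhi_g(x)$, $\W_g(x)$ and $\sum_kc_k\log q_{k+1}$ converge or
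diverge together. When they converge, $\fhi_g(x)=\W_g(x)+G(x)$.

{\rm(b)} The series $\psi_g(x)$ converges if and only if $\fhi_g(x)$ converges and
$m_{q_k}\log q_{k+1}\to0$. In that case \eqref{dav} holds.

{\rm(c)} Each of $\fhi_g(r)$, $\psi_g(r)$ converges if and only if $s(r)=0$, and then
\[
\fhi_g(r)-\psi_g(r)=-\frac12\sum_{0<b<q}m(b,q)\log\frac{\Gamma(\{br\})}{\Gamma(\{-br\})}.
\]
\end{theo}

For $g=1$ the second condition in (b) follows from the first. This is not so in
general: for the ideal counting function of $\mathbb Q(i)$, the two series have
different sets of convergence (\S\ref{gauss}).

Finally, the exceptional set is small even when $g$ has no arithmetic structure.

\begin{theo}\label{T3}
For every arithmetic function $g$, the set $\E(g)$ is meagre. If $g$ is bounded,
$\E(g)$ contains at most countably many Wilton points. For some bounded $g$, it
contains a dense set of them.
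\end{theo}

We do not know whether the whole of $\E(g)$ is countable when $g$ is bounded.

\smallskip

The article is arranged as follows. The facts we need about continued fractions are
in \S\ref{cf}, and \S\ref{hist} reviews earlier work and the sources of our method.
Theorems \ref{T1} and \ref{T3} are proved in \S\ref{comp}, and Theorem \ref{T2} in
\S\ref{reg}. All the examples and counterexamples are in \S\ref{app}.

\section{Continued fractions}\label{cf}

\subsection{Notation}

The letter $p$ without index denotes a prime, and $\|t\|$ is the distance from $t$ to
$\mathbb Z$. We write $[P]$ for $1$ or $0$ according as $P$ is true or false. Implied
constants may depend on $g$, and on an arbitrarily small $\eps>0$.

For an irrational $x\in\,]0,1[$, put $\beta_{-1}=1$ and
$\beta_k=\alpha_0\cdots\alpha_k$. Classically,
\begin{equation}\label{beta}
q_kx-p_k=(-1)^k\beta_k,\qquad q_{k+1}\le1/\beta_k\le2q_{k+1},\qquad q_{k+2}\ge2q_k .
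\end{equation}
Each $q_k$ is a denominator of $x$. For any real $x$ and distinct fractions $a/q$,
$a'/q'$,
\begin{equation}\label{sep}
1\le q'|qx-a|+q|q'x-a'|.
\end{equation}

\subsection{The fraction $r(x,t)$}

For $x\in\mathbb R$ and $t\ge1$, let $q=q(x,t)$ be the least positive integer such
that $|qx-a|<1/t$ for some integer $a$. Take the least such $a$, and put
$r(x,t)=a/q$. This fraction is reduced, and $q\le t$ by Dirichlet's theorem, so $q$
is a denominator of $x$. The function $q(x,t)$ is nondecreasing in $t$. For $t\ge2$
it determines $r(x,t)$ and, by the theory of best approximations, it is the
denominator of a convergent of $x$. For an irrational $x\in\,]0,1[$,
\begin{equation}\label{rk}
r(x,t)=p_k/q_k\qquad(1/\beta_{k-1}\le t<1/\beta_k,\ k\ge0).
\end{equation}

\subsection{Denominators of a real number}

If $q$ is a denominator of $x$, then
\begin{equation}\label{space}
\|nx\|\ge1/(2q)\qquad(0<n\le q/2).
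\end{equation}
Put $\rho_y(t)=\min\big(1,1/(y\|t\|)\big)$ for $y\ge1$.

\begin{prop}\label{P1}
Let $q$ be a denominator of $x$. For each integer $j\ge1$, the number $jx$ has a
denominator in $[q/(2j),2q]$. Moreover, for $N\ge q/2$, $y\ge1$ and $u\in\mathbb R$,
\[
\sum_{n\le N}\rho_y(nx+u)^2\ll\frac Nq+\frac Ny,\qquad
\sum_{n\le N}\rho_y(nx+u)\ll\frac Nq+\frac{N\log2y}y .
\]
\end{prop}
\dem
The denominator $q'=q(jx,2q)\le 2q$ satisfies $\|q'jx\|<1/(2q)$, so $q'j>q/2$ by
\eqref{space}. Next, cut $[1,N]$ into $O(N/q)$ intervals of length at most $q/2$. On
each of them the points $nx+u$ are $1/(2q)$-spaced modulo $1$. Hence, for $i=1,2$, the
sum of $\rho_y^i$ over these points is $\ll1+q\int_0^1\rho_y^i$.
\fin

\section{Historical overview of Davenport's problem}\label{hist}

Davenport \cite{Da} proved \eqref{dav} for $g=\mu$ and all $x$. His estimate for
$\sum_{n\le v}\mu(n)e(nx)$ was devised for this purpose. La Bret\`eche and Tenenbaum
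\cite{BT} developed a general approach through summation over friable integers. It
gives criteria for the validity of \eqref{dav}, and settles in particular the cases
$g=\Lambda$ and $g=1$. Martin \cite{Ma} applied it to the Piltz functions $\tau_z$.
These two works are the closest to ours. The functions $\tau_z$ come under
Theorem~\ref{T1}, but in general not under Theorem~\ref{T2}, so we do not recover
Martin's convergence criteria. To our knowledge, Theorem~\ref{T1} is new even when
$|g|\le1$.

For $g=1$ there are two other methods. Oskolkov \cite{Os} worked directly with the
double series. Wilton \cite{Wi}, and Balazard and Martin \cite{BM}, used approximate
functional equations in the manner of Hardy and Littlewood \cite{HL}.

Segal \cite{Se} studied \eqref{dav} by Mellin transformation. His result is described
in \cite[\S2]{CM} as a rather general one, by which the convergence of either side
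implies that of the other, to the same value. The examples of \S\ref{app} show that no
such principle holds for all bounded $g$. Proposition~\ref{mult} gives a substitute.

\smallskip

We compare the two series at the same cut-off $v$. Up to a small error, the
difference of their partial sums involves only integers $n$ close to $v$. If both
series converge, we may evaluate its limit along any sequence of cut-offs. We take
$v=q_k^3$, a scale at which $x$ lies on the minor arcs whatever its Diophantine nature.

We then need cancellation in exponential sums with multiplicative coefficients, as in
the work of Daboussi and Delange \cite{DD} and of Montgomery and Vaughan \cite{MV}.
For $|g|\le1$ the estimate of \cite{MV} would suffice. For the full range \eqref{M},
we factor integers in the way that is usual for friable numbers (cf.~\cite{B}), and
isolate the products of a small integer and a large prime. For $|g|\le1$, a reduction
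to such products is due to Granville and Lamzouri \cite[Theorem 1.1]{GL}.

We use two classical tools. The first is the large sieve: if the $\theta_i$ are
$\eta$-spaced modulo $1$, then
\[
\sum_i\Big|\sum_{n\le N}b(n)e(n\theta_i)\Big|^2\le(N+\eta^{-1})\sum_{n\le N}|b(n)|^2.
\]
The second is Vinogradov's estimate (\cite[Theorem 3.1]{Va} and partial summation): if
$q$ is a denominator of $\theta$, then
\begin{equation}\label{vino}
\sum_{p\le y}e(p\theta)\ll\big(yq^{-1/2}+y^{4/5}+(yq)^{1/2}\big)(\log y)^4\qquad(y\ge2).
\end{equation}

\section{Comparison of the two series}\label{comp}

\subsection{An approximate form of the identity}

Let $\fhi_g(x,v)$ and $\psi_g(x,v)$ be the sums of the terms of index at most $v$. For
$y\ge1$, put
\[
R_y(t)=B_1(t)+\sum_{j\le y}\frac{\sin2\pi jt}{\pi j}.
\]
It is well known that $R_y\ll\rho_y$. We have
\begin{equation}\label{Delta}
\Delta(x,v):=\fhi_g(x,v)-\psi_g(x,v)=\sum_{n\le v}\frac{g(n)}nR_{v/n}(nx).
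\end{equation}
Hence, for every $J\ge1$,
\begin{equation}\label{trunc}
\Delta(x,v)=-\frac1\pi\sum_{j\le J}\frac1j\sum_{v/j<n\le v}\frac{g(n)}n\sin2\pi jnx+E_J(x,v),
\end{equation}
where
\[
E_J(x,v)=\sum_{n\le v}\frac{g(n)}nR_{\max(J,v/n)}(nx).
\]
Let $D(v)=\sup_{1\le N\le v}\big(N^{-1}\sum_{n\le N}|g(n)|^2\big)^{1/2}$.

\begin{prop}\label{P2}
If $v\ge2$ and $q\le v$ is a denominator of $x$, then
\[
E_J(x,v)\ll D(v)\big(J^{-1/2}+q^{-1/2}+(q/v)^{1/2}\big)\log v .
\]
\end{prop}
\dem
Since $\rho_y\le\rho_y^{1/2}$, the terms $n\le q/2$ contribute
\[
\ll v^{-1/2}\Big(\sum_{n\le q/2}\frac{|g(n)|^2}n\Big)^{1/2}
\Big(\sum_{n\le q/2}\frac1{\|nx\|}\Big)^{1/2}\ll D(v)(q/v)^{1/2}\log v,
\]
by \eqref{space}. The other terms lie in $O(\log v)$ intervals $]N/2,N]$ with
$q/2<N\le v$. By Cauchy's inequality and Proposition~\ref{P1}, each interval
contributes $\ll D(v)(1/q+1/J)^{1/2}$.
\fin

\subsection{The multiplicative case}\label{multcase}

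Let $g$ be multiplicative and satisfy the first condition in \eqref{M}, so that
$D(v)\ll v^\eps$. Throughout \S\ref{multcase}, $q\ge2$ is a denominator of $x$, and
\[
v\ge q^3,\qquad J=q^{1/4},\qquad Z=q^{1/2}.
\]

\subsubsection{Reduction to large primes}

\begin{prop}\label{P3}
For $1\le|j|\le J$ and every interval $I\subset\,]v/J,v]$,
\[
\sum_{n\in I}\frac{g(n)}ne(jnx)
=\sum_{m\le Z}\ \sum_{p\,:\,mp\in I}\frac{g(m)g(p)}{mp}e(jmpx)+O(v^\eps q^{-1/8}).
\]
\end{prop}
\dem
Let $P^+(n)$ and $P^-(n)$ be the largest and the least prime factor of $n$, with
$P^+(1)=1$ and $P^-(1)=\infty$. Every $n\in I$ exceeds $q^{11/4}>Z^3$. Multiply
together the prime powers exactly dividing $n$, in increasing order of the primes,
until the product exceeds $Z$. This shows that $n$ has a unique factorization
\[
n=n_1n_2,\qquad n_1\in\mathcal A,\qquad P^+(n_1)<P^-(n_2),
\]
where $\mathcal A=\{mp^\nu:\ P^+(m)<p,\ m\le Z<mp^\nu\}$.

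\smallskip
$\bullet$ \emph{The terms with $n_2\le Z$.} Here $p^\nu\ge n/Z^2>Z$. If $\nu=1$, this
forces $n_2=1$. Conversely, every $mp\in I$ with $m\le Z$ arises in this way, so these
terms give the main term. If $\nu\ge2$, then $n=dp^\nu$ with $d\le Z^2$. There are
$O(Z\sqrt N)$ such integers up to $N$. By Cauchy's inequality on dyadic intervals,
they contribute $\ll v^\eps Z^{1/2}(v/J)^{-1/4}\le v^\eps q^{-7/16}$.

\smallskip
$\bullet$ \emph{The terms with $n_2>Z$.} Restrict $n_i$ to a dyadic interval
$]M_i/2,M_i]$, where $M_i\ge Z$ and $v/J<M_1M_2\le4v$. The conditions linking the two
variables are $P^+(n_1)<P^-(n_2)$ and $n_1n_2\in I$. They amount to three inequalities
between an integer-valued function of $n_1$ and one of $n_2$, with values $O(v)$.
Finite Fourier expansion removes each inequality at the cost of a factor $O(\log v)$.
We are left with sums
\[
\sum_{n_1\le M_1}\sum_{n_2\le M_2}a(n_1)b(n_2)e(jn_1n_2x),\qquad
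\|a\|_2\|b\|_2\ll v^\eps(M_1M_2)^{-1/2}.
\]
Apply Cauchy's inequality in $n_1$, and replace $|j|n_1$ by an arbitrary integer
$\ell\le JM_1$. Cut the range of $\ell$ into intervals of length $q/2$, and use
\eqref{space} and the large sieve on each. The sum is then
\[
\ll\|a\|_2\|b\|_2\Big(1+\frac{JM_1}q\Big)^{1/2}(M_2+q)^{1/2}
\ll v^\eps\Big(\frac1{M_1}+\frac q{M_1M_2}+\frac Jq+\frac J{M_2}\Big)^{1/2},
\]
which is $\ll v^\eps q^{-1/8}$.
\fin

By \eqref{trunc} and Propositions \ref{P2} and \ref{P3},
\begin{equation}\label{primes}
\Delta(x,v)=-\frac1\pi\sum_p\frac{g(p)}pH(p)+O(v^\eps q^{-1/8}),
\end{equation}
where
\[
H(p)=\sum_{j\le J}\sum_{m\le Z}[v/j<mp\le v]\,\frac{g(m)}{jm}\sin2\pi jmpx .
\]
Only primes with $q^{9/4}<p\le v$ occur.

\subsubsection{The sum over primes}

For $1\le|\ell|\le3JZ$, the number $\ell x$ has a denominator in $[q^{1/4}/6,2q]$.
Hence \eqref{vino} gives
\begin{equation}\label{vino2}
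\sum_{p\le y}e(\ell px)\ll v^\eps yq^{-1/8}\qquad(q^2\le y\le v,\ 1\le|\ell|\le3JZ).
\end{equation}

\begin{prop}\label{P4}
For $P=v/2^i\ge q^2$, where $i\ge0$ is an integer,
\[
\sum_{P/2<p\le P}|H(p)|^2\ll2^{-i/2}\frac P{\log P}+v^\eps Pq^{-1/8}.
\]
\end{prop}
\dem
For $p\le P$, only pairs with $jm>2^i$ occur in $H(p)$. Expand the square. For given
pairs $(j,m)$ and $(j',m')$, the prime $p$ runs over an interval. If $jm\ne j'm'$, we
apply \eqref{vino2} with $\ell=jm\pm j'm'$. Since $\sum_{j,m}|g(m)|/(jm)\ll v^\eps$,
these pairs give the second term. The remaining pairs contribute
\[
\ll\frac P{\log P}\sum_{\ell>2^i}\frac1{\ell^2}\Big(\sum_{m\mid\ell}|g(m)|\Big)^2
\le2^{-i/2}\frac P{\log P}\sum_{j,m\ge1}\frac{\tau(j)\tau(m)|g(m)|^2}{(jm)^{3/2}},
\]
where $\tau$ is the divisor function. The last series converges.
\fin

\subsubsection{Conclusion}

Assume now both conditions in \eqref{M}. Then
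\[
\omega(y)=\sup_{P\ge y}\frac1{P\log P}\sum_{p\le P}|g(p)|^2
\]
tends to $0$ as $y\to\infty$. In \eqref{primes}, apply Cauchy's inequality and
Proposition~\ref{P4} on each interval $]P/2,P]$, and sum over $i$. We obtain
\[
\Delta(x,v)\ll\omega(q^2)^{1/2}+v^\eps q^{-1/16}.
\]
Thus $\Delta(x,q_k^3)\to0$ for every irrational $x$, and so $x\notin\E(g)$.

If $x$ is not a Liouville number, then $q_{k+1}\le q_k^A$ for some $A$ and all large
$k$. Taking $q=q_k$ for $q_k^3\le v<q_{k+1}^3$, we find that $\Delta(x,v)\to0$ as
$v\to\infty$. Theorem~\ref{T1} is proved.

\subsection{The case of an arbitrary function}

\begin{prop}\label{meagre}
For every $g$, the set $\E(g)$ is meagre.
\end{prop}
\dem
For an integer $N\ge1$ and a nonzero $z\in\mathbb Q(i)$, consider the irrationals $x$
such that
\[
|\fhi_g(x,v)|\le N\quad(v\ge1),\qquad|\Delta(x,v)-z|\le|z|/2\quad(v\ge N).
\]
These sets are closed in $\mathbb R\setminus\mathbb Q$, and they cover
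$\E(g)\setminus\mathbb Q$. It suffices to show that none of them contains all the
irrationals of an open interval $I$.

Suppose that one does. The first inequality then gives $g(n)\ll n$. The $m$th Fourier
coefficient of $\Delta(\cdot,v)$ therefore vanishes for $|m|\le v$, and is $O(|m|)$
uniformly in $v$. Hence $\int\Delta(x,v)w(x)\,dx\to0$ for every smooth $w\ge0$ with
support in $I$ and integral $1$. This contradicts the second inequality.
\fin

\subsection{The bounded case}

Suppose that $|g|\le1$, and let $x$ be a Wilton point, so that $\log q_{k+1}=o(q_k)$.
We claim that, with an absolute constant,
\begin{equation}\label{bdd}
\limsup_{v\to\infty}|E_J(x,v)|\ll(\log2J)^2/J .
\end{equation}
Indeed, let $q_k\le v^{1/3}<q_{k+1}$. By \eqref{space}, the terms $n\le q_k/2$
contribute $\ll q_k^2/v$. For $N=v/2^i>q_k/2$, let $q'$ be the largest of the
$q_\ell$ not exceeding $2N$, and let $y=\max(J,2^i)$. By Proposition~\ref{P1}, the
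interval $]N/2,N]$ contributes $\ll1/q'+(\log2y)/y$. We have $q'=q_k$ for
$O(\log q_{k+1})$ values of $i$, and $q'>v^{1/3}$ for the others. Summing over $i$
gives \eqref{bdd}.

\begin{prop}\label{count}
If $|g|\le1$ and $\eta>0$, only finitely many Wilton points $x\in\E(g)\cap\,]0,1[$
satisfy $|\fhi_g(x)-\psi_g(x)|>\eta$.
\end{prop}
\dem
Choose $J=J(\eta)$ so that the left side of \eqref{bdd} is at most $\eta/2$. Let $X$ be
a finite set of such points, and let $v$ be large. By \eqref{trunc}, for each $x\in X$
one of the sums
\[
S_j(x)=\sum_{v/|j|<n\le v}\frac{g(n)}ne(jnx)\qquad(1\le|j|\le J)
\]
has modulus at least $\eta/J$. The map $x\mapsto jx$ modulo $1$ is at most $|j|$ to
one, and its distinct values on $X$ are $1/v$-spaced. So the large sieve gives
$\sum_{x\in X}|S_j(x)|^2\ll j^2$. It follows that $\#X\ll J^5/\eta^2$.
\fin

Propositions \ref{meagre} and \ref{count}, with the second example of \S\ref{sharp},
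prove Theorem~\ref{T3}. We record one more consequence of \eqref{bdd}.

\begin{prop}\label{mult}
If $g$ is bounded and $\fhi_g$ converges at all the integer multiples of a Wilton
point $x$, then $\psi_g(x)$ converges and \eqref{dav} holds.
\end{prop}
\dem
By \eqref{trunc} and \eqref{bdd}, it suffices to show, for each $j$, that
$\sum_{v/j<n\le v}g(n)F(nx)/n\to0$ when $F(t)=\sin2\pi jt$. By hypothesis, this holds
when $F$ is a linear combination of the functions $B_1(\ell t)$. By equidistribution,
the upper limit of the modulus is at most $j\|g\|_\infty\int_0^1|F|$ for every periodic
Riemann integrable $F$. Finally,
\[
-\pi\sum_{d\mid N!}\frac{\mu(d)}dB_1(djt)=\sum_{(m,N!)=1}\frac{\sin2\pi mjt}m
\]
tends to $\sin2\pi jt$ in $L^2(0,1)$ as $N\to\infty$.
\fin

\section{Wilton's criterion for regular functions}\label{reg}

In this section $g$ is regular.

\subsection{Major and minor arcs}

Let $N$ be large, $L=\log N$, and let $A$ be fixed. Suppose that $q\le L^A$. Let
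$F_b$ ($b\bmod q$) be functions on an interval $I\subset[NL^{-A},2N]$, with supremum
and total variation $O(L^A)$. Hypothesis {\bf ii)}, with a larger exponent, and partial
summation give
\begin{equation}\label{major}
\sum_{n\in I}\frac{g(n)}nF_n(n)=\int_I\sum_{b\bmod q}m(b,q)F_b(t)\,\frac{dt}t+O_A(L^{-2}).
\end{equation}

\begin{prop}\label{minor}
There is a constant $C\ge2\kappa+4$ with the following property. If $x$ has a
denominator in $[L^C,NL^{-C}]$, then, for all $u\in\mathbb R$ and all intervals
$I\subset\,]N,2N]$,
\[
\sum_{n\in I}\frac{g(n)}nB_1(nx+u)\ll L^{-2},\qquad\Delta(x,N)\ll L^{-1}.
\]
\end{prop}
\dem
Let $J=L^{2\kappa+4}$. For $1\le|j|\le J$, the number $jx$ has a denominator in
$[L^C/(2J),2NL^{-C}]$. If $C$ is large enough, {\bf iii)} therefore applies to $jx$,
with $A=3$, at every length between $N/J$ and $2N$. So the sum of $g(n)e(jnx)/n$ over
any subinterval of $[N/J,2N]$ is $\ll L^{-3}\log J$. The second estimate now follows
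from \eqref{trunc} and Proposition~\ref{P2}. For the first, truncate \eqref{four} at
$J$. By Cauchy's inequality and Proposition~\ref{P1}, the remainder $R_J$ contributes
$\ll L^\kappa J^{-1/2}=L^{-2}$.
\fin

Fix this $C$, and put $\delta=2/C\le1/3$. For $r=a/q$ in lowest terms, define
\[
\Phi_r(u)=\sum_{b\bmod q}m(b,q)B_1(br+u).
\]
This function has period $1$ and mean value $0$, and
\begin{equation}\label{local}
\Phi_r(u)=s(r)-\tfrac12m_q\sgn u+m_1u\qquad(|u|<1/q).
\end{equation}
For large $q$, compare \eqref{major} with Proposition~\ref{minor}, taking $x=r$,
$L=q^{1/C}$ and $I=\,]N,2N]$. This gives the first of the bounds
\begin{equation}\label{decay}
\Phi_r(u)\ll q^{-\delta},\qquad m(b,q)\ll q^{-\delta}.
\end{equation}
The second follows, since the numbers $-m(b,q)$ are the jumps of $\Phi_r$. Both bounds
are trivial for bounded $q$.

\subsection{The function $G$}

With $r=r(x,t)$ and $q=q(x,t)$, put
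\[
c(x,t)=s(r)-\tfrac12m_q\sgn(x-r),\qquad
G(x,v)=\fhi_g(x,v)-\int_1^vc(x,t)\frac{dt}t .
\]
By \eqref{decay}, $c(x,t)\ll q(x,t)^{-\delta}$.

For fixed $t$, the function $c(\cdot,t)$ is a step function of period $1$. Its
discontinuities are among the points $a/q$ and $(a\pm1/t)/q$ with $q\le t$. A given
irrational is such a point for only countably many $t$. By dominated convergence,
$G(\cdot,v)$ is therefore bounded, is continuous at the irrationals, and has one-sided
limits everywhere.

\begin{prop}\label{PG}
The limit $G(x)=\lim_{v\to\infty}G(x,v)$ exists for every real $x$. The function $G$
has period $1$, is bounded, is continuous at every irrational, and has one-sided limits
at every rational.
\end{prop}
\dem
Let $V$ be large and $V'>V$. Cut $]V,V']$ into blocks $I=\,]N,\min(2N,V')]$, with
$N=2^iV$. To each block we attach
\[
L=\log N,\qquad Q=NL^{-C}\ge\sqrt N,\qquad r=a/q=r(x,Q),\qquad h=x-r .
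\]

If $q\ge L^C$, the block contributes $O(L^{-2})$ to $G(x,V')-G(x,V)$. This follows from
Proposition~\ref{minor}, and from $q(x,t)\ge q$ on $I$.

If $q<L^C$, we call the block \emph{major}. Then $N|h|<L^C$, and by \eqref{major} its
contribution is
\[
\int_I\big(\Phi_r(th)-c(x,t)\big)\frac{dt}t+O(L^{-2}).
\]
If $|th|<1/q$, then $r(x,t)=r$, and $\Phi_r(th)-c(x,t)=m_1th$ by \eqref{local}.
Otherwise $r(x,t)\ne r$, so $q(x,t)\ge Q/2$ by \eqref{sep}, and $c(x,t)\ll L^{-2}$.
Thus the contribution is $\int_I\Theta_r(th)\,dt/t+O(L^{-2})$, where
\[
\Theta_r(u)=m_1u\quad(|u|<1/q),\qquad\Theta_r(u)=\Phi_r(u)\quad(|u|\ge1/q).
\]

Since $Q$ and $L$ increase with $N$, the major blocks attached to a given $r$ form an
interval $T_r$. Therefore
\begin{equation}\label{tail}
G(x,V')-G(x,V)=\sum_r\int_{T_r}\Theta_r\big(t(x-r)\big)\frac{dt}t+O(1/\log V).
\end{equation}
Split each integral where $|t(x-r)|$ equals $1/q$ and $1$, and integrate by parts on
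the last piece. By \eqref{decay}, and since $\Phi_r$ has mean value $0$, the integral
is $\ll q^{-\delta}\log2q$. The denominators of the fractions $r$ in \eqref{tail} are
distinct denominators of convergents of $x$, so they grow geometrically. Hence,
uniformly in $x$ and $V'$,
\begin{equation}\label{tail2}
G(x,V')-G(x,V)\ll q(x,\sqrt V)^{-\delta/2}+1/\log V .
\end{equation}

For irrational $x$ the right side tends to $0$. For rational $x$ and large $V$, only
$r=x$ occurs in \eqref{tail}, and $\Theta_r(0)=0$. So $G$ exists everywhere, and it is
bounded by \eqref{tail2}.

Let $x_0$ be irrational and $M\ge1$. If $V$ is large enough, then
$\|qx_0\|>1/\sqrt V$ for all $q\le M$. Hence $q(x,\sqrt V)>M$ on a neighbourhood of
$x_0$. Since $G(\cdot,V)$ is continuous at $x_0$, \eqref{tail2} shows that $G$ is too.

Finally, let $r=a/q$ be a fixed rational, and take a large $V$ with $q<(\log V)^C$ and
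$2q<\sqrt V$. Let $x=r+h$, where $h\to0$ with a fixed sign, and use \eqref{tail} with
$V'=\infty$. By \eqref{sep}, the blocks attached to $r$ are exactly those with
$Q<1/(q|h|)$, and they are all major. So $T_r=\,]V,T]$, where
$T|h|\ge(\log T)^C/q\to\infty$. The corresponding term of \eqref{tail} tends to the
convergent integral $\int_0^\infty\Theta_r(u\sgn h)\,du/u$. By \eqref{sep} again, the
denominators $q'$ of the other fractions satisfy $(q+q')q|h|\ge1$, so their total
contribution tends to $0$. Since $G(\cdot,V)$ has one-sided limits, the limiting
oscillation of $G(r+h)$ is $O(1/\log V)$. As $V$ is arbitrarily large, it is $0$.
\fin

\subsection{The partial sums of $\psi_g$ near a rational}

Put $\sigma(u)=\frac1\pi\int_{2\pi u}^\infty\frac{\sin w}w\,dw$ for $u\ge0$. This is a
bounded function, and
\begin{equation}\label{gibbs}
R_y(t)=-\sgn(t)\,\sigma(y|t|)+O(1/y)\qquad(|t|\le1/2,\ y\ge1).
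\end{equation}
Indeed, for $t>0$ and $Y=\lfloor y\rfloor+1/2$, we have
$R_y(t)=-\int_t^{1/2}\sin(2\pi Yw)\,dw/\sin\pi w$. Integration by parts shows that we may
replace $\sin\pi w$ by $\pi w$, and $1/2$ by $\infty$, with an error $O(1/y)$. As
$\sigma'(u)\ll1/u$, we may then replace $Y$ by $y$ with the same error.

\begin{prop}\label{PD}
Let $v$ be large, $L=\log v$ and $\eta=\delta/(2\kappa+2)$. Let $x=r+h$, where $r=a/q$
is reduced, $q\le L^C$ and $0<|h|\le L^C/v$. Then
\[
\Delta(x,v)=-\sgn(h)\,\sigma(v|h|)\,m_q\log\min(v,1/|h|)+O(q^{-\eta}+L^{-1}).
\]
\end{prop}
\dem
Put $S=-\sgn(h)\sigma(v|h|)$, $w=vL^{-4C}$ and $w_1=\min\big(v/q^3,1/(2q|h|)\big)$, so
that $w\le w_1$. By \eqref{gibbs} and the bound $R_y\ll\rho_y$, we have, for every
integer $b$,
\begin{equation}\label{small}
R_{v/t}(br+th)=[q\mid b]\,S+O(qt/v)\qquad(0<t\le w_1).
\end{equation}

$\bullet$ \emph{The terms $n\le w$ of \eqref{Delta}.} By \eqref{small} and {\bf i)}, their
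sum is
\[
S\sum_{n\le w,\ q\mid n}\frac{g(n)}n+O(L^{-1}).
\]
Let $T=\exp(q^\eta)$, so that $T\le\exp\sqrt L\le w$. By Cauchy's inequality, the terms
$n\le T$ contribute $\ll q^{-1/2}(\log T)^{\kappa+1}\le q^{-\eta}$. By {\bf ii)} with
$A=1/\eta$, the others contribute $Sm_q\log(w/T)+O(q^{-\eta})$. Since
$m_q\log T\ll q^{-\eta}$, the total is $Sm_q\log w+O(q^{-\eta}+L^{-1})$.

\smallskip
$\bullet$ \emph{The terms $w<n\le v$.} The functions $t\mapsto R_{v/t}(br+th)$ have
total variation $O(L^{5C})$ on $[w,v]$. By \eqref{major}, the sum of these terms is
\[
\int_w^v\Psi(t)\frac{dt}t+O(L^{-2}),\qquad
\Psi(t)=\sum_{b\bmod q}m(b,q)R_{v/t}(br+th).
\]
By \eqref{small}, the interval $[w,w_1]$ contributes $Sm_q\log(w_1/w)+O(1/q)$.

It remains to bound the integral over $[w_1,v]$. Observe that $\Psi(t)$ is the
remainder of order $v/t$ of the Fourier series of $\Phi_r$ at $th$:
\[
\Psi(t)=\sum_{|j|>v/t}\widehat\Phi_r(j)e(jth),\qquad\widehat\Phi_r(j)\ll q/|j| .
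\]
In particular $\Psi(t)\ll q^{-\delta}\log(2v/t)$, by \eqref{decay} and the usual bound
for the Lebesgue constants. If $v|h|\le q^2$, then $w_1\ge v/(2q^3)$, and the integral
is $\ll q^{-\delta}(\log2q)^2$. If $v|h|>q^2$, then $w_1=1/(2q|h|)$. By bounded
convergence we may integrate term by term. The term of index $j$ is integrated over
$t>\max(w_1,v/|j|)$, so the integral is
\[
\ll\sum_{j\ge1}\frac qj\min\Big(\frac qj,\frac1{v|h|}\Big)
\ll\frac{q\log(2qv|h|)}{v|h|}\ll\frac{\log2q}q .
\]

Altogether $\Delta(x,v)=Sm_q\log w_1+O(q^{-\eta}+L^{-1})$. This gives the result, since
$\log w_1=\log\min(v,1/|h|)+O(\log2q)$.
\fin

\subsection{Conclusion}

We now prove the three parts of Theorem~\ref{T2}.

\smallskip
(a) By \eqref{beta} and \eqref{rk}, $c(x,t)=c_k$ for $1/\beta_{k-1}\le t<1/\beta_k$. So
the integral $\int_1^vc(x,t)\,dt/t$ is the $k$th partial sum of $\W_g(x)$ when
$v=1/\beta_k$. For intermediate $v$, it lies on the segment joining two consecutive
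partial sums. Proposition~\ref{PG} now gives the assertions on $\fhi_g$ and $\W_g$.
Moreover $\log(1/\alpha_k)=\log q_{k+1}+O(\log2q_k)$, and $\sum_k|c_k|\log2q_k$
converges by \eqref{decay}.

\smallskip
(b) Let $v\to\infty$ and $L=\log v$. Then $r(x,vL^{-C})=p_k/q_k$, with $k\to\infty$.
Proposition~\ref{minor} applies if $q_k\ge L^C$, and Proposition~\ref{PD} applies
otherwise. In both cases
\[
\Delta(x,v)\ll|m_{q_k}|\log q_{k+1}+o(1).
\]
So if $m_{q_k}\log q_{k+1}\to0$, the two series converge or diverge together, and
their sums are equal when they converge.

Suppose instead that $|m_{q_k}|\log q_{k+1}\gg1$ along a subsequence. Along it,
$q_k\ll(\log q_{k+1})^{C/2}$ by \eqref{decay}. Put $v=1/|x-p_k/q_k|\ge q_{k+1}$.
Proposition~\ref{PD} applies, with $r=p_k/q_k$, at both $v$ and $v/2$. It gives
\[
|\Delta(x,v)-\Delta(x,v/2)|=|\sigma(1)-\sigma(1/2)|\,|m_{q_k}|\log v+o(1)\gg1,
\]
since $\sigma(1)\ne\sigma(1/2)$. But $\fhi_g(x,v)-\fhi_g(x,v/2)\to0$, by
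Proposition~\ref{PG} and because $c(x,t)\to0$. Hence $\psi_g(x)$ diverges.

\smallskip
(c) By {\bf ii)}, $\fhi_g(r,v)-s(r)\log v$ has a finite limit. Use \eqref{trunc} with
$J=(\log v)^{\kappa+2}$. Since $R_y(nr)\ll q/y$ for all $n$, we have $E_J(r,v)\to0$.
Evaluating the inner sums by \eqref{major}, we obtain
\[
\lim_{v\to\infty}\Delta(r,v)=-\sum_{0<b<q}m(b,q)\sum_{j\ge1}\frac{\log j}{\pi j}\sin2\pi jbr .
\]
The result follows from Kummer's formula, in which $\gamma$ is Euler's constant:
\[
\sum_{j\ge1}\frac{\log j}{\pi j}\sin2\pi jt
=\frac12\log\frac{\Gamma(t)}{\Gamma(1-t)}+(\gamma+\log2\pi)B_1(t)\qquad(0<t<1).
\]

\section{Applications and counterexamples}\label{app}

\subsection{Failure of the identity at irrational points}\label{sharp}

Let $F(t)=\sin2\pi t-2\sin4\pi t$. For $\ell\ge1$, the product $F(t)\sin2\pi\ell t$ is a
trigonometric polynomial of degree $\ell+2$. Its constant term is $\gamma_\ell$, where
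\[
\gamma_1=1/2,\qquad\gamma_2=-1,\qquad\gamma_\ell=0\quad(\ell\ge3).
\]

\begin{prop}
Let $x=\sqrt2$. Let $g$ be the multiplicative function supported on the odd squarefree
integers, with $g(p)=F(px)\log p$ for $p>2$. Then both series converge at $x$, and
\[
\fhi_g(x)-\psi_g(x)=\frac{\log2}{2\pi}.
\]
\end{prop}
\dem
The Euler product of $\sum|g(n)|^2n^{-s}$ converges for $s>1$, so the first condition
in \eqref{M} holds. For large $v$, choose a denominator $q$ of $x$ with
$v^{1/3}\ll q\le v^{1/3}$, and use the notation of \S\ref{multcase}. By \eqref{vino2} and
partial summation, we may replace $F(px)\sin2\pi jmpx$ by $\gamma_{jm}$ in
\eqref{primes}. Only the pair $(j,m)=(2,1)$ survives. By the prime number theorem,
\[
\Delta(x,v)=\frac1{2\pi}\sum_{v/2<p\le v}\frac{\log p}p+o(1)\longrightarrow\frac{\log2}{2\pi}.
\]

Now let $I\subset\,]v/2,v]$ be an interval. Truncate \eqref{four} at $J$, and bound the
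remainder by Cauchy's inequality and Proposition~\ref{P1}. Then apply
Proposition~\ref{P3} and \eqref{vino2} as before. Since $g(2)=0$, we get
\[
\sum_{n\in I}\frac{g(n)}nB_1(nx)
=-\frac1\pi\Big(\gamma_1+\frac{\gamma_2}2\Big)\sum_{p\in I}\frac{\log p}p+O(v^\eps q^{-1/8})
\ll v^{-1/25}.
\]
So $\fhi_g(x)$ converges.
\fin

Here $\sum_{p\le v}|g(p)|^2\ll v\log v$. Thus $o$ cannot be replaced by $O$ in \eqref{M}.

\smallskip

For a second example, take the bounded function $g(n)=F(n\sqrt2)$. Let
$x=(\sqrt2+b)/d$, with integers $b$ and $d\ge1$, so that $g(n)=F(dnx)$. Choose $q$ and
$J$ as above. The constant term of $F(dt)\sin2\pi jt$ is $\gamma_{j/d}$ if $d\mid j$, and
$0$ otherwise. By \eqref{space}, each non-constant harmonic has partial sums $O(q)$
along the points $nx$. So the sum of $g(n)B_1(nx)/n$ over an interval
$I\subset\,]v/2,v]$ is again $O(v^{-1/25})$, and $\fhi_g(x)$ converges. Also, by
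\eqref{trunc} and Proposition~\ref{P2},
\[
\Delta(x,v)\longrightarrow-\frac1\pi\Big(\gamma_1\frac{\log d}d+\gamma_2\frac{\log2d}{2d}\Big)
=\frac{\log2}{2\pi d}.
\]
These numbers $x$ are quadratic irrationals, hence Wilton points, and they are dense.

\subsection{The classical series, and a Dirichlet character}\label{first}

For $g=1$ we have $s(r)=0$ and $c_k=(-1)^{k+1}/(2q_k)$. Theorem~\ref{T2} gives back
Wilton's criterion for both series, and the identity between them. It also gives the
theorem of \cite{BM}, with the weights $1/q_k$ in place of the weights $\beta_{k-1}$
used there.

The functions $\mu$, $\lambda$ and $\Lambda$ are regular, by the theorems of
Siegel--Walfisz, Vinogradov and Davenport. For them, $m(b,q)=m(-b,q)$, and $m_q=0$ when
$q\ge2$. So \eqref{dav} holds for every real $x$, as was known.

Now let $g$ be the character modulo $14$ which equals $1$ at $1,9,11$ and $-1$ at
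$3,5,13$. Then $m(b,14)=g(b)/14$ and $s(1/14)=0$. The duplication formula gives
\[
\Gamma(\tfrac1{14})\Gamma(\tfrac9{14})\Gamma(\tfrac{11}{14})=4\pi^{3/2},\qquad
\Gamma(\tfrac3{14})\Gamma(\tfrac5{14})\Gamma(\tfrac{13}{14})=2\pi^{3/2}.
\]
By Theorem~\ref{T2}(c), both series converge at $1/14$, and
\[
\fhi_g(1/14)-\psi_g(1/14)=-\frac{\log2}{14}.
\]

\subsection{Number fields}

Let $K$ be a number field of degree $d$, and let $a_K(n)$ be the number of its integral
ideals of norm $n$.

\begin{prop}
The function $a_K$ is regular.
\end{prop}
\dem
Hypothesis {\bf i)} follows from $a_K\le\tau_d$. For the other two, we treat each ideal
class separately. Choose an integral ideal $\mathfrak b$ in the inverse class, and
identify it with $\mathbb Z^d$. The integral ideals of the class correspond to the
nonzero $\xi\in\mathfrak b$ modulo units. Their norms are the numbers $|F(\xi)|$, where
$F(\xi)=N(\xi)/N(\mathfrak b)$ is an integral form of degree $d$ in which $\xi_1^d$
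occurs.

By Dirichlet's unit theorem and a partition of unity, there is a smooth function $w$ on
$\mathbb R^d\setminus\{0\}$, homogeneous of degree $0$ and vanishing near $F=0$, whose
translates by the units have sum $1$ wherever $F\ne0$. So we have to study sums with
weight $w(\xi)$ over the $\xi\in\mathbb Z^d$ with $0<\pm F(\xi)\le v$. On the support of
$w$, these points satisfy $|\xi|\ll X=v^{1/d}$. On each line parallel to an axis, the
inequalities define $O(1)$ intervals, and $w$ has total variation $O(1)$.

Comparing the sum over each class modulo $q\mathbb Z^d$ with an integral gives {\bf ii)},
with an error $O(qX^{d-1})$ for $q\le X$.

For {\bf iii)}, suppose that $v$ is large, and that the sum twisted by $e(\pm xF(\xi))$
exceeds $\eta v$ in modulus, where $\eta=(\log v)^{-A}$. Then an unweighted Weyl sum in
the variable $\xi_1$, over an interval of length $O(X)$, is $\gg\eta X$. By the inverse
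form of Weyl's inequality \cite[Proposition 4.3]{GT}, there is a positive integer
$\ell\ll\eta^{-O(1)}$ with $\|\ell x\|\ll\eta^{-O(1)}X^{-d}$. If $A'$ is large enough, this
contradicts \eqref{space}.
\fin

\subsection{The Gaussian integers}\label{gauss}

\begin{prop}
For $g=a_{\mathbb Q(i)}$, there is an irrational $x$ at which $\fhi_g$ converges and
$\psi_g$ diverges.
\end{prop}
\dem
Here $m(b,q)$ is $\pi/(4q^2)$ times the number of solutions of $u^2+w^2\equiv b$ modulo
$q$. Take $q=4p$, with $p\equiv1\pmod4$. Modulo $4$, the residues $0,1,2,3$ have
$4,8,4,0$ representations. Modulo $p$, each residue has $p-1$ representations, except
$0$, which has $p$ more.

Let $(a,q)=1$, and fix a class $b_0$ modulo $4$. The sum of $B_1(ab/q)$ over the residues
$b\equiv b_0\pmod 4$ is $B_1(ab_0/4)$. The single term with $p\mid b$, namely $b=pb_0$,
has the same value. Hence, with $\chi$ the non-principal character modulo $4$,
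\[
m_q=\frac{\pi(2p-1)}{q^2},\qquad s(a/q)=2m_qB_1(a/4)=-\tfrac12\chi(a)m_q .
\]
Suppose that $q_k=4p$ is of this form, and that $q_{k-1}\equiv1\pmod4$. The congruence
$p_kq_{k-1}\equiv(-1)^{k-1}\pmod{q_k}$ gives $\chi(p_k)=(-1)^{k-1}$. Thus $c_k=0$, whereas
$m_{q_k}\gg1/q_k$.

We build the continued fraction of $x$ by repeating three steps. First, append at most
two partial quotients, each at most $4$, so as to reach a denominator
$q_{k-1}\equiv1\pmod4$. Second, choose the next partial quotient so that $q_k=4p$, with
$p\equiv1\pmod4$. This only requires a prime $p>q_{k-1}$ in a prescribed reduced class
modulo $4q_{k-1}$. The Siegel--Walfisz theorem provides one with
$\log p\ll q_{k-1}^{\delta/2}$. Third, append a partial quotient larger than $\exp q_k$.

For the indices $k$ of the second step, $c_k=0$ and $m_{q_k}\log q_{k+1}\gg1$. For every
other index $j$, we have $c_j\log q_{j+1}\ll q_j^{-\delta/2}$. Parts (a) and (b) of
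Theorem~\ref{T2} give the result.
\fin

\end{document}
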